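# Why and when the lecture hall theorem holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Katthän's conjectures, which realize the lecture hall cone as a toric degeneration of affine space, and we construct such a degeneration for every $(k,\ell)$-sequence. We also show that each of these cones can be cut into finitely many pieces and reassembled into an orthant, preserving the lattice and the weight. Finally we prove a converse. We classify the non-decreasing sequences with coprime consecutive terms that have a lecture hall product formula. The strictly increasing ones of length at least two are exactly the $(k,\ell)$-sequences of Bousquet-Mélou and Eriksson.

## 1. Introduction

For a sequence $s=(s_1,\dots,s_n)$ of positive integers put

$$C(s)=\Big\{\lambda\in\mathbb R^n: 0\le\frac{\lambda_1}{s_1}\le\dots\le\frac{\lambda_n}{s_n}\Big\},\qquad L(s)=C(s)\cap\mathbb Z^n,\qquad H_s(q)=\sum_{\lambda\in L(s)}q^{|\lambda|},$$

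where $|\lambda|=\sum\lambda_i$. As in [14], call $s$ *polynomic* if $H_s$ is a product of $n$ factors of the form $(1-q^{e})^{-1}$.

We say that $s$ is *generated* by integers $u_1,\dots,u_{n-1}$ if

$$s_0=0,\qquad s_1=1,\qquad s_{i+1}=u_is_i-s_{i-1}.$$

The $u_i$ are then positive. The *exponents* of $s$ are defined by

$$e_{n+1}=-1,\qquad e_n=1,\qquad e_j=u_je_{j+1}-e_{j+2}\quad(1\le j<n).$$

If $u_i=u_{i+2}$ whenever both are defined, $s$ is a *$(k,\ell)$-sequence*. Taking all $u_i=2$ gives $s=(1,2,\dots,n)$, with exponents $2n-1,\dots,3,1$.

### Previous results

Bousquet-Mélou and Eriksson [4, 5] proved that $H_s=\prod_{j=1}^n(1-q^{e_j})^{-1}$ for $(k,\ell)$-sequences with all $u_i\ge2$. Two further cases are in [8]. This lecture hall theorem left two basic questions.

*Why does it hold?* Beck, Braun, Köppe, Savage and Zafeirakopoulos [2] found the Hilbert basis and a unimodular triangulation of $C(1,\dots,n)$. Savage's survey [14] nevertheless concludes that there is "as yet, no geometric proof". Katthän [11] conjectured an explanation: the semigroup algebra of $L(1,\dots,n)$ should be the initial algebra of an explicit polynomial algebra. He verified this for $n\le12$. Recently, Chirivì, Costa Cesari, Fang and Littelmann [6] related lecture hall polytopes to Lakshmibai–Seshadri paths and to components of semi-toric degenerations of Schubert varieties.

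*When does it hold?* Bousquet-Mélou and Eriksson conjectured that, in some sense, all polynomic sequences arise from $(k,\ell)$-sequences (see [1, §1.2]). They proved the following necessary condition ([5]; see [1, Theorem 1.2]).

> **(BME)** If a polynomic sequence $t$ is non-decreasing and its consecutive terms are coprime, then $t_1\mid t_2+1$, and $t_i\mid t_{i-1}+t_{i+1}$ at every interior index $i$.

The condition is not sufficient, as $(1,3,5,7)$ shows. It was generalized in [1] and used there to rule out long sequences defined by other second-order recurrences. It gives no information about sequences generated by some $u$.

### New results

The *leading exponent* of a Laurent polynomial in $y_1,\dots,y_n$ refers to the lexicographic order with $y_n>\dots>y_1$. Let $K$ be a field of characteristic zero.

**Theorem 1 (degeneration).** *Let $s$ be a $(k,\ell)$-sequence. There are explicit, algebraically independent, homogeneous Laurent polynomials $f_1,\dots,f_n$ of degrees $e_1,\dots,e_n$ such that the set of leading exponents of $K[f_1,\dots,f_n]$ is exactly $L(s)$.*

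By the standard construction for initial algebras [7], weighted affine space therefore degenerates flatly to $\operatorname{Spec}K[L(s)]$.

**Theorem 2.** *Katthän's conjectures [11, Conjectures 1.3, 3.4 and 4.2] hold for all $n$.*

Section 4 states them precisely and also solves [11, Problem 5.1].

A *unimodular PL map* is a homeomorphism of $\mathbb R^n$ that is given by an element of $GL_n(\mathbb Z)$ on each cone of a finite rational fan. Say that $C(s)$ *dissects to an orthant* if such a map carries $C(s)$ onto $\mathbb R^n_{\ge0}$ and carries $|\lambda|$ to a linear function. This implies that $s$ is polynomic.

**Theorem 3 (dissection).** *For every $(k,\ell)$-sequence, $C(s)$ dissects to an orthant with weights $e_1,\dots,e_n$.*

**Theorem 4 (classification).** *Let $t$ be a non-decreasing sequence of length at least two with coprime consecutive terms. Then $t$ is polynomic if and only if*

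$$t=(\underbrace{1,\dots,1}_{\rho},s_2,\dots,s_n),$$

*where $s=(1,s_2,\dots,s_n)$ is generated by integers $u_i\ge2$ with $u_i=u_{i+2}$ for $2\le i\le n-3$, and one of the following holds:*

1. *$s$ is a $(k,\ell)$-sequence and $\rho\ge1$;*
2. *$n\ge4$, $u_1<u_3$, and $\rho>e_1+e_3-|s|$. This forces $\rho\ge2$.*

*In both cases $C(t)$ dissects to an orthant.*

For example, case 2 contains $(1,1,2,3,7)$, with parts $1,4,7,10,13$. The new assertion is that the list is complete. I do not claim that each identity on it is new.

**Corollary.** *For a strictly increasing sequence $s$ of length at least two with coprime consecutive terms, the following are equivalent:*

- *$s$ is polynomic;*
- *$C(s)$ dissects to an orthant;*
- *$K[L(s)]$ is the initial algebra of a positively graded polynomial algebra, compatibly with $|\lambda|$;*
- *$s$ is a $(k,\ell)$-sequence.*

The classification without the coprimality hypothesis remains open. No proof below assumes a lecture hall theorem.

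**Sources of ideas.** Section 2 replaces the discontinuous map of [5] by a continuous one. It is built from Lusztig's piecewise-linear braid move [12], in the spirit of Pak's proof of the hook formula [13]. The rings in Section 3 are modelled on upper bounds of cluster algebras [3] and on unipotent subgroups of Kac–Moody groups [10], and the derivation $E$ is modelled on a Chevalley generator. No results from those theories are used.

Throughout, congruences between indices are modulo 2.

## 2. The dissection

Let $s$ be generated by $u$. Write $C_r=C(s_1,\dots,s_r)$ and $C_0=\{0\}$. Define a linear form on $\mathbb R^r$ by

$$w_r(\lambda)=e_r\sum_{j\equiv r}\lambda_j-e_{r+1}\sum_{i\not\equiv r}\lambda_i .$$

Thus $w_n(\lambda)=|\lambda|$. We set $w_0=0$.

**Lemma 2.1.** *For $1\le r\le n$ there is a unimodular PL map $\Phi_r:\lambda\mapsto(\mu,m)\in\mathbb R^{r-1}\times\mathbb R$ with $\Phi_r(C_r)=C_{r-1}\times\mathbb R_{\ge0}$ and*

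$$w_r(\lambda)=e_rm+w_{r-1}(\mu)+e_r\sum_{i\not\equiv r}(u_i-u_{r-1})\mu_i. \tag{1}$$

*It sends $(s_1,\dots,s_r)$ to $\mu=(s_1,\dots,s_{r-1})$, with $m=1$ for odd $r$ and $m=0$ for even $r$.*

*Proof.* Put $\mu_i=\lambda_i$ for $i\not\equiv r$, and $\nu_r=\lambda_r$. For $j=r-2,r-4,\dots\ge1$ in turn, replace the pair $(\lambda_j,\nu_{j+2})$ by

$$\mu_j=\max(\lambda_j,\ u_{j+1}\lambda_{j+1}-\nu_{j+2}),\qquad \nu_j=\lambda_j+\mu_j+\nu_{j+2}-u_{j+1}\lambda_{j+1}. \tag{2}$$

This step is invertible: $\lambda_j=\min(\mu_j,\nu_j)$, and then the second equation gives $\nu_{j+2}$. It is therefore a unimodular PL map. Finally put $m=\nu_1$ for odd $r$, and $m=\nu_2-u_1\lambda_1$ for even $r$.

For $j\equiv r$ let $A_j=s_j\lambda_{j-1}/s_{j-1}$, with $A_1=0$. For such $j<r$ let $B_j=s_j\lambda_{j+1}/s_{j+1}$. These involve only unchanged coordinates, and

$$B_j+A_{j+2}=u_{j+1}\lambda_{j+1}.$$

The cone $C_r$ is defined by $A_j\le\lambda_j\le B_j$ for $j<r$ and by $\nu_r\ge A_r$, together with $\lambda_1\ge0$ when $r$ is even. By (2),

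$$\mu_j\le B_j\iff \lambda_j\le B_j\ \text{ and }\ \nu_{j+2}\ge A_{j+2},$$
$$\lambda_j\ge A_j\iff \mu_j\ge A_j\ \text{ and }\ \nu_j\ge A_j.$$

Applying these equivalences successively turns the inequalities of $C_r$ into those of $C_{r-1}$ together with $m\ge0$.

Summing the second equation in (2) gives

$$\sum_{j\equiv r}\lambda_j=m-\sum_{j\equiv r}\mu_j+\sum_{i\not\equiv r}u_i\mu_i.$$

With $e_{r-1}=u_{r-1}e_r-e_{r+1}$, this is (1). If $\lambda=(s_1,\dots,s_r)$, then (2) gives $\mu_j=\nu_j=s_j$. ∎

**Proof of Theorem 3.** For a $(k,\ell)$-sequence the last sum in (1) vanishes. Apply $\Phi_n,\Phi_{n-1},\dots,\Phi_1$ in turn, and let $m_r$ be the coordinate split off by $\Phi_r$. The composite maps $C(s)$ onto the orthant, and $|\lambda|=\sum e_rm_r$. ∎

In particular, the $e_r$ are positive and $H_s=\prod_{r=1}^n(1-q^{e_r})^{-1}$.

## 3. The degeneration

Let $s$ be a $(k,\ell)$-sequence, and let $R_r=K[y_1^{\pm1},\dots,y_r^{\pm1}]$ for $r\le n$. Define

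$$d_0(\lambda)=\lambda_1,\qquad d_i(\lambda)=\lambda_{i-1}-u_i\lambda_i+\lambda_{i+1}\quad(1\le i<r,\ \lambda_0=0).$$

Each $d_i$ grades $R_r$. Define subrings $O_i\subset R_r$ as follows.

- For $i=0,1$, the ring $O_i$ is spanned by the monomials $y^\lambda$ with $d_i(\lambda)\ge0$.
- For $i\ge2$, put $z_i=y_{i-1}/y_{i+1}$. The ring $O_i$ is spanned by the elements $(1+z_i)^ky^\lambda$ with $k\ge0$ and $k+d_i(\lambda)\ge0$.

For $i\ge2$, a Laurent polynomial thus lies in $O_i$ exactly when, for each $k>0$, its component of $d_i$-degree $-k$ is divisible by $(1+z_i)^k$. Put

$$U_r=O_0\cap\dots\cap O_{r-1}.$$

This ring is bigraded by the total degrees in the odd-indexed and in the even-indexed variables.

**Lemma 3.1.** *The leading exponent of every nonzero $f\in U_r$ lies in $C_r$.*

*Proof.* The case $r=1$ is clear, so let $r\ge2$. Let $D_i$ be the largest exponent of $y_i$ in $f$. We claim that $d_i(D)\ge0$ for $1\le i<r$.

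Choose a monomial $y^\lambda$ of $f$ with $\lambda_i=D_i$. If $d_i(\lambda)\ge0$, then $d_i(D)\ge d_i(\lambda)\ge0$.

Otherwise $d_i(\lambda)=-k<0$, and so $i\ge2$. The terms of $f$ in $y^\lambda K[z_i^{\pm1}]$ form a nonzero multiple of $(1+z_i)^k$. Their two extreme exponents $\lambda',\lambda''$ therefore satisfy $\lambda'_{i-1}-\lambda''_{i-1}\ge k$. Hence

$$D_{i-1}+D_{i+1}\ge\lambda'_{i-1}+\lambda''_{i+1}\ge\lambda_{i-1}+\lambda_{i+1}+k=u_iD_i,$$

which proves the claim.

Telescoping now gives

$$s_{r-1}D_r-s_rD_{r-1}=\sum_{i=1}^{r-1}s_i\,d_i(D)\ge0.$$

The leading exponent has last entry $D_r$ and previous entry at most $D_{r-1}$. So it satisfies the last inequality of $C_r$. The other inequalities follow by induction, because the coefficient of $y_r^{D_r}$ in $f$ lies in $U_{r-1}$. ∎

To produce elements of $U_r$, put

$$\gamma_j(\lambda)=d_{j-1}(\lambda)+d_{j-3}(\lambda)+\dots=\lambda_j+2\sum_{i<j,\ i\equiv j}\lambda_i-\sum_{i<j,\ i\not\equiv j}u_i\lambda_i .$$

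Define derivations of $R_r$ by

$$\partial_j\,y^\lambda=\gamma_j(\lambda)\,y^\lambda/y_j,\qquad E=\sum_{j\le r,\ j\equiv r}\partial_j,\qquad E'=E-\partial_r .$$

Note that $Ey_r=1$ and $E'y_r=0$.

**Lemma 3.2.** *$E$ preserves each of $O_0,\dots,O_{r-1}$, and $E'$ preserves $U_{r-1}$.*

*Proof.* First let $i\in\{0,1\}$. The only $\partial_j$ that lowers the $d_i$-degree is $\partial_{i+1}$, which lowers it by one. It kills the monomials of degree zero, since $\gamma_{i+1}=d_i$. So every $\partial_j$ preserves $O_i$.

Now let $i\ge2$ and $z=z_i$. If $|j-i|\ge2$, then $\partial_jz=0$. For $j>i$ with $j\equiv i$, this is where we use $u_{i-1}=u_{i+1}$. Such a $\partial_j$ does not change the $d_i$-degree, so it preserves $O_i$.

The derivation $\partial_i$ removes at most one factor $1+z$ and raises the $d_i$-degree by $u_i\ge1$. So it too preserves $O_i$.

Finally, $(\partial_{i-1}+\partial_{i+1})z=(1+z)/y_{i+1}$ and $\gamma_{i+1}=\gamma_{i-1}+d_i$. Therefore

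$$(\partial_{i-1}+\partial_{i+1})\big((1+z)^ky^\lambda\big)=\big(k+d_i(\lambda)\big)(1+z)^k\frac{y^\lambda}{y_{i+1}}+\gamma_{i-1}(\lambda)(1+z)^{k+1}\frac{y^\lambda}{y_{i-1}}.$$

Both terms lie in $O_i$ when $k\ge0$ and $k+d_i(\lambda)\ge0$.

The derivations $\partial_{i-1}$ and $\partial_{i+1}$ occur together or not at all in $E$ when $i\le r-1$. The same is true in $E'$ when $i\le r-2$. The lemma follows. ∎

Let $r\ge2$. Suppose that $f\in U_{r-1}$ is bihomogeneous, of degree $\alpha$ in the variables $y_j$ with $j\equiv r$ and of degree $\beta$ in the others. Set $p=u_{r-1}\beta-2\alpha$ and

$$T_rf=\sum_{k\ge0}\frac{y_r^{\,p+k}}{k!}\,(E')^kf. \tag{3}$$

The sum is finite. Indeed, $(E')^kf\in U_{r-1}$ has bidegree $(\alpha-k,\beta)$, so Lemma 3.1 forces it to vanish for $k>\alpha$. Extend $T_r$ linearly.

**Lemma 3.3.** *$T_r$ is an injective ring homomorphism $U_{r-1}\to U_r$, and $y_r\in U_r$ is transcendental over its image. For bihomogeneous $f$, the $w_r$-degree of $T_rf$ equals the $w_{r-1}$-degree of $f$.*

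*Proof.* On the monomials in the $k$-th term of (3), the form $\gamma_r$ takes the value

$$p+k+2(\alpha-k)-u_{r-1}\beta=-k.$$

So $E(T_rf)=(E'+\partial_r)T_rf$ telescopes to zero.

By Lemma 3.2, $T_rf\in O_i$ for $i\le r-2$. Since $y_r$ has $d_{r-1}$-degree one, $y_r^N\,T_rf\in O_{r-1}$ for large $N$. Applying $E^N$ gives $N!\,T_rf\in O_{r-1}$. Hence $T_rf\in U_r$.

The map is multiplicative, because $E'$ is a derivation and $p$ is additive. It changes the bidegree from $(\alpha,\beta)$ to $(u_{r-1}\beta-\alpha,\beta)$, and $f$ is the coefficient of $y_r^p$ in $T_rf$. This gives injectivity. It also gives the statement on degrees, since

$$e_r(u_{r-1}\beta-\alpha)-e_{r+1}\beta=e_{r-1}\beta-e_r\alpha.$$

Clearly $y_r\in U_r$. As $E$ kills the image of $T_r$ and $Ey_r=1$, the element $y_r$ is transcendental over that image. ∎

**Proof of Theorem 1.** Put

$$f_j=T_nT_{n-1}\cdots T_{j+1}(y_j)\in U_n.$$

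By Lemma 3.3, the $f_j$ are algebraically independent and $f_j$ is homogeneous of degree $e_j$.

By Theorem 3, the degree-$N$ part of $K[f_1,\dots,f_n]$ has dimension $\#\{\lambda\in L(s):|\lambda|=N\}$. It has exactly that many distinct leading exponents, and by Lemma 3.1 they all lie in $L(s)$. So every element of $L(s)$ occurs. ∎

## 4. Katthän's conjectures

In this section $s=(1,\dots,n)$ and $K=\mathbb Q$. To match the order of variables in [11], put $x_i=y_{n+1-i}$ and list exponents in the order $x_1,x_2,\dots$.

Katthän defines Laurent polynomials $\ell_1,\ell_2,\dots$ as the unique solution of

$$\pm\det(\ell_{i-2r+a+b})_{1\le a,b\le r}=x_1^ix_2^{i-1}\cdots x_i,\qquad r=\lceil i/2\rceil,\quad i\ge1. \tag{4}$$

The prescribed sign depends only on $i$. Set $\ell_k=0$ for $k\le0$. For $S=\{\sigma_1<\dots<\sigma_r\}\subseteq[n-1]$ he puts

$$\ell_S=\pm\det(\ell_{\sigma_b+2-a})_{1\le a,b\le r},\qquad\ell_\emptyset=\ell_1.$$

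His conjectures are the following.

- **(a)** Each $\ell_i$ is a polynomial.
- **(b)** The initial algebra of $\mathbb Q[\ell_1,\dots,\ell_n]$ is $\mathbb Q[L(s)]$.
- **(c)** The leading exponents of the $\ell_S$ form the Hilbert basis of $L(s)$.

He uses the degree-lexicographic order, which agrees with ours on homogeneous elements.

By [2, Theorem 5.3], the Hilbert basis has $2^{n-1}$ elements. They are $(1,0,\dots,0)$ and the vectors

$$(a_1+1,a_1,a_2,\dots,a_k,0,\dots,0),\qquad n>a_1>\dots>a_k>0. \tag{5}$$

**Proof of Theorem 2.**

*Step 1: polynomiality.* Define power series in $t$ by the Stieltjes continued fraction

$$M_i=\frac{x_i}{1-t\,x_iM_{i+1}},\qquad M_1=\sum_{k\ge1}m_kt^{k-1}.$$

Put $\alpha_0=x_1$ and $\alpha_h=x_hx_{h+1}$ for $h\ge1$. We use two classical facts [9, 15].

First, $m_k/\alpha_0$ is the sum over Dyck paths of semilength $k-1$, where each step down from height $h$ has weight $\alpha_h$. Second,

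$$\det(m_{a+b-1})_{a,b=1}^r=\alpha_0^r\prod_{h=1}^{r-1}(\alpha_{2h-1}\alpha_{2h})^{r-h},\qquad \det(m_{a+b})_{a,b=1}^r=\prod_{h=0}^{r-1}(\alpha_{2h}\alpha_{2h+1})^{r-h}.$$

These are the monomials in (4) for $i=2r-1$ and $i=2r$. Since $x_i$ has exponent one in the $i$-th monomial, we can choose signs successively so that $\ell_k=m_k(\pm x_1,\pm x_2,\dots)$ for all $k$. This proves (a). The signs do not affect leading exponents, so from now on we take $\ell_k=m_k$.

*Step 2: $m_1,\dots,m_n\in U_n$.* These polynomials involve only $x_1,\dots,x_n$. The variable $x_n$ occurs in them only in the monomial $x_1^2\cdots x_{n-1}^2x_n$. So they satisfy the conditions defining $O_0$ and $O_1$.

For the other conditions we may set $M_{n+1}=0$. Let $2\le i\le n-1$, and put $(a,b,c)=(x_{i-1},x_i,x_{i+1})$ and $W=M_{i+2}$. Then

$$M_{i-1}=\frac{a-acWt-abc\,t}{1-cWt-b(a+c)\,t+abc\,Wt^2}.$$

The ring $O_{n+1-i}$ contains $abc$, $b(a+c)$, and every variable other than $b$. It therefore contains the coefficients of $M_{i-1}$, and then those of $M_{i-2},\dots,M_1$.

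By Lemma 3.1, all leading exponents of $\mathbb Q[m_1,\dots,m_n]$ lie in $L(s)$. So (b) will follow from (c).

*Step 3: the minors.* Let $\mathsf h_k$, $\mathsf e_k$ and $\mathsf s_\kappa$ be the complete, elementary and Schur symmetric functions. Define specializations $\pi_i$ by $\sum_k\pi_i(\mathsf h_k)t^k=M_i/x_i$. Taking reciprocals gives

$$\pi_i(\mathsf e_k)=(-1)^{k-1}x_ix_{i+1}\,\pi_{i+1}(\mathsf h_{k-1})\qquad(k\ge1).$$

For a nonempty partition $\kappa$, let $\kappa^*$ be obtained by deleting the first row and then conjugating. Apply $\pi_i$ to the dual Jacobi–Trudi formula

$$\mathsf s_\kappa=\det(\mathsf e_{\kappa'_a-a+b})_{1\le a,b\le\kappa_1}.$$

Each entry has degree at most one in $x_i$, and the coefficients of $x_i$ form, up to row and column factors, the Jacobi–Trudi matrix of $\kappa^*$. Hence

$$\pi_i(\mathsf s_\kappa)=\pm(x_ix_{i+1})^{\kappa_1}\,\pi_{i+1}(\mathsf s_{\kappa^*})+(\text{terms of lower degree in }x_i).$$

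By induction, $\pi_1(\mathsf s_\kappa)$ has leading monomial $\prod_i(x_ix_{i+1})^{p_i}$. Here $p_1,p_2,\dots$ are the numbers of cells removed when we alternately strip the first row and the first column of $\kappa$. This stripping is familiar from Sylvester's bijection.

For nonempty $S$, let $\kappa$ have the $r$ positive parts $\sigma_b+1-b$. Jacobi–Trudi gives $\ell_S=\pm x_1^r\,\pi_1(\mathsf s_\kappa)$. Since $r=p_2+1$, the leading exponent of $\ell_S$ is

$$(p_1+p_2+1,\ p_1+p_2,\ p_2+p_3,\ p_3+p_4,\ \dots). \tag{6}$$

We have $p_1+p_2=\sigma_r<n$. Moreover $p_{i+2}<p_i$ whenever $p_i>0$, and once some $p_i$ vanishes so do all later ones. So (6) has the form (5).

The vector (6) determines the $p_i$, working back from its zero tail. The $p_i$ determine $\kappa$, and $\kappa$ determines $S$. Together with $\ell_\emptyset=x_1$, we obtain $2^{n-1}$ distinct elements of the Hilbert basis, hence all of them. This proves (c). ∎

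Formula (6) is the combinatorial description asked for in [11, Problem 5.1]. For example, $S=\{1,4,5\}$ gives $\kappa=(3,3,1)$, $p=(3,2,2)$ and the exponent $(6,5,4,2)$, in agreement with Katthän's table.

This section used Lemma 3.1 but not Theorem 3. The $m_k$ are algebraically independent of degrees $2k-1$, so it gives a second, purely algebraic proof of the classical lecture hall theorem.

## 5. The classification

Every $H\in1+q\mathbb Z[[q]]$ factors uniquely as

$$H=\prod_{m\ge1}(1-q^m)^{-\operatorname{ex}_m(H)},$$

and $\operatorname{ex}_m(H)$ depends only on $H$ modulo $q^{m+1}$. To show that a sequence is not polynomic, we find an $m$ with $\operatorname{ex}_m=-1$.

If a sequence $t$ starts with $1$, then subtracting $\lambda_1t$ from $\lambda$ gives a lattice-preserving splitting

$$C(t)\cong\mathbb R_{\ge0}\,t\times C(t_2,t_3,\dots). \tag{7}$$

In this section $s$ is generated by integers $u_i\ge2$, and $N=|s|$. In a recurrence $x''=ux'-x$ with $u\ge2$ and $x'\ge0$, we have $x''-x'\ge x'-x$. It follows that $s$ is strictly increasing, that $e_1>\dots>e_n=1$, and that the gaps $e_j-e_{j+1}$ weakly increase as $j$ decreases.

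### 5.1. Periodicity failing only at the first position

**Lemma 5.1.** *Suppose that $n\ge4$, that $u_i=u_{i+2}$ for $2\le i\le n-3$, and that $\delta=u_1-u_3\ne0$. Put $F_r=w_r(s_1,\dots,s_r)$. Then*

$$H_s=\prod_{j=1}^n\frac1{1-q^{e_j}}\prod_{\substack{3\le r<n\\ r\text{ odd}}}\frac{1-q^{F_r}}{1-q^{F_{r+1}}}. \tag{8}$$

*Moreover $F_3=e_1+e_3$ and $\operatorname{ex}_{F_3}(H_s)=-1$. If $\delta>0$, then $F_3<N$. If $\delta<0$, the numerator exponents in (8) are distinct and lie in $(N,F_3]$.*

*Proof.* The last term of (1) is $\delta e_r\mu_1$ for even $r\ge4$, and zero otherwise. Evaluating (1) at $(s_1,\dots,s_r)$ gives $F_1=F_2=e_1$ and, for $r\ge3$,

$$F_r=F_{r-1}+e_r\quad(r\text{ odd}),\qquad F_r=F_{r-1}+\delta e_r\quad(r\text{ even}).$$

For even $r\ge4$ we get $F_r-F_{r-2}=u_1e_r-e_{r+1}>0$. So all $F_r$ are positive.

Apply $\Phi_r$ for $r=n,\dots,1$. It splits off a ray of weight $e_r$ and leaves a linear weight on $C_{r-1}$. This weight is $w_{r-1}$ unless $r\ge4$ is even. In that case it differs from $w_{r-1}$ only on the first factor of the splitting (7) of $C_{r-1}$, whose generator has weight $F_r$ instead of $F_{r-1}$. Changing that weight back to $F_{r-1}$ contributes the factor $(1-q^{F_{r-1}})/(1-q^{F_r})$. All weights remain positive on their cones, and (8) follows.

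If $\delta>0$, then $F_3<F_4<\dots<F_n=N$. If $\delta<0$ and $r\ge3$ is odd, then $F_{r+1}<F_r$ and $F_{r+2}=F_r+\delta e_{r+1}+e_{r+2}<F_r$, whenever these are defined. So such an $F_r$ exceeds all later terms, including $F_n=N$ when $r<n$.

In both cases $F_3$ differs from every later $F_r$ and exceeds every $e_j$. Hence $\operatorname{ex}_{F_3}=-1$. ∎

For $(1,3,5,7)$, formula (8) has numerator $1-q^{15}$ and denominator exponents $1,3,5,12,16$. This agrees with the computation of Bousquet-Mélou and Eriksson quoted in [1].

### 5.2. Truncation

Let $s^{(j)}$ solve the same recurrence as $s$, with $s^{(j)}_{j-1}=0$ and $s^{(j)}_j=1$. Let $H^{(j)}$ be the generating function for the sequence $(s^{(j)}_j,\dots,s^{(j)}_n)$. This sequence has exponents $e_j,\dots,e_n$, and $H^{(1)}=H_s$.

Comparing initial values shows that $s_i^{(j)}\ge s_i^{(j+1)}$ for $i\ge j$. It also shows that $s_i^{(j)}=u_js_i^{(j+1)}-s_i^{(j+2)}$ for $i>j$. The latter identity gives

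$$e_j=s^{(j)}_{n-1}+s^{(j)}_n. \tag{9}$$

**Lemma 5.2.** *Let $j<n$ and $a=s^{(j)}$.*

*(i) $H^{(j)}\equiv H^{(j+1)}\pmod{q^{e_j}}$.*

*(ii) If $j\le n-2$ and $M=\min(a_{n-2},e_{j+1})$, then*

$$H^{(j)}\equiv H^{(j+1)}+q^{e_j}H_{(a_j,\dots,a_{n-2})}\pmod{q^{e_j+M}}.$$

*Proof.* Put $b=s^{(j+1)}$. Then $a_kb_{k+1}-a_{k+1}b_k=1$ for $j\le k<n$. So for a nonnegative integer vector $(\lambda_j,\dots,\lambda_n)$ we can write

$$(\lambda_k,\lambda_{k+1})=\alpha_k(a_k,a_{k+1})+\beta_k(b_k,b_{k+1}),\qquad\alpha_k,\beta_k\in\mathbb Z.$$

The vector is counted by $H^{(j)}$ exactly when all $\beta_k\ge0$. It has $\lambda_j=0$ and is counted by $H^{(j+1)}$ exactly when all $\alpha_k\le0$. The second condition implies the first, since $\lambda_{k+1}\ge0$.

A vector counted by $H^{(j)}-H^{(j+1)}$ thus has $\alpha_k\ge1$ for some $k<n$. Then $\lambda_k\ge a_k$, and so $\lambda_i\ge a_i$ for all $i\ge k$. By (9), $|\lambda|\ge e_j$. This proves (i).

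Suppose also that $|\lambda|<e_j+M$. Then necessarily $k=n-1$. The equation $\lambda_{n-1}+\lambda_n=\alpha_ke_j+\beta_ke_{j+1}$ forces $\alpha_k=1$ and $\beta_k=0$. So $\lambda=(\lambda',a_{n-1},a_n)$, with $\lambda'\in L(a_j,\dots,a_{n-2})$ and $|\lambda'|<M$.

Conversely, every such $\lambda'$ has last entry less than $a_{n-2}$. It therefore gives a vector counted by the difference. ∎

### 5.3. Periodicity failing at a later position

**Lemma 5.3.** *If $u_j\ne u_{j+2}$ for some $j\ge2$, then $\operatorname{ex}_F(H_s)=-1$ for some $F<N$.*

*Proof.* Take the largest such $j$, and put $F=e_j+e_{j+2}$. Lemma 5.1, applied to $s^{(j)}$, gives $\operatorname{ex}_F(H^{(j)})=-1$.

If $e_{j-1}>F$, then Lemma 5.2(i) gives $H_s\equiv H^{(j)}\pmod{q^{F+1}}$. Since $N\ge e_1>F$, we are done in this case. Now

$$e_{j-1}-F=(u_{j-1}-2)e_j+(u_j-2)e_{j+1}+(u_{j+1}-2)e_{j+2}-e_{j+3}.$$

This is positive unless $u_{j-1}=u_j=u_{j+1}=2$, so assume these equalities. Then $u_{j+1},u_{j+2},\dots,u_{n-1}$ is the alternating sequence $2,v,2,v,\dots$ with $v\ge3$. Put $g=e_{j+3}\ge1$, so that $F=e_{j-1}+g$.

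*Reduction to $H^{(j-1)}$.* We have $e_{j+2}-e_{j+3}=(v-1)g-e_{j+4}>g$. All earlier gaps therefore exceed $g$. In particular $e_{j-2}>F$ if $j\ge3$. By Lemma 5.2(i),

$$H_s\equiv H^{(j-1)}\pmod{q^{F+1}}. \tag{10}$$

*An inequality.* Put $a=s^{(j-1)}$ and $c=s^{(j+1)}$. Periodicity gives $c_i=s^{(j+3)}_{i+2}$ for $j\le i\le n-2$. So $g=c_{n-3}+c_{n-2}$ by (9). We claim that $a_{n-2}>g$.

At the indices $j+1,j+2,j+3$, the solution $3a-5c$ takes the values $4,\ 2,\ 2v-4$. It is non-decreasing from index $j+2$ on. Hence $3a_i>5c_i$ for $i>j$.

Also $c_i\ge\frac32c_{i-1}$ for $i>j$. This is clear for the initial values $0,1,2$. After that, a step with coefficient $v$ at least doubles the term, and the next step, with coefficient $2$, multiplies it by at least $\frac32$. So $g\le\frac53c_{n-2}<a_{n-2}$, as claimed. It follows that

$$N\ge a_{n-2}+a_{n-1}+a_n>g+e_{j-1}=F.$$

*The correction term.* Let $H'=H_{(a_{j-1},\dots,a_{n-2})}$. Since $\min(a_{n-2},e_j)>g$, Lemma 5.2(ii) gives

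$$H^{(j-1)}\equiv H^{(j)}+q^{e_{j-1}}H'\pmod{q^{F+1}}. \tag{11}$$

By (9), the third exponent of the sequence $(a_{j-1},\dots,a_{n-2})$ is $c_{n-3}+c_{n-2}=g$. Its first two exponents are therefore greater than $g$. Applying Lemma 5.2(i) to this sequence, and then to $s$, gives

$$H'\equiv H_{(c_{j+1},\dots,c_{n-2})}=H^{(j+3)}\equiv H^{(j)}\pmod{q^{g+1}}.$$

Combine this with (10), (11) and $2e_{j-1}>F$ to get

$$H_s\equiv\frac{H^{(j)}}{1-q^{e_{j-1}}}\pmod{q^{F+1}}.$$

As $e_{j-1}\ne F$, we conclude that $\operatorname{ex}_F(H_s)=-1$. ∎

### 5.4. Proof of Theorem 4

Equal coprime terms must both be $1$. So $t$ consists of $\rho\ge0$ ones followed by terms $1<s_2<\dots<s_n$. Put $s_1=1$.

If $t$ is polynomic, (BME) shows that $s$ is generated by integers $u_i$. These are at least $2$, because $s$ is strictly increasing. So we may assume that $s$ has this form. By (7),

$$H_t=H_s\cdot\frac{1-q^N}{\prod_{k=0}^{\rho-1}(1-q^{N+k})}. \tag{12}$$

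In particular $\operatorname{ex}_m(H_t)=\operatorname{ex}_m(H_s)$ for $m<N$. By Lemmas 5.3 and 5.1, $t$ is not polynomic if $u_j\ne u_{j+2}$ for some $j\ge2$, or if $u_1>u_3$. Two cases remain.

*Case 1: $s$ is a $(k,\ell)$-sequence.* If $\rho\ge1$, then $C(t)$ dissects to an orthant by (7) and Theorem 3. If $\rho=0$, then $n\ge3$, so $N>e_1$ by (9). Now (12) gives $\operatorname{ex}_N(H_t)=-1$, and $t$ is not polynomic.

*Case 2: Lemma 5.1 applies with $\delta<0$.* Here $F_3>N$. By (12), $\operatorname{ex}_{F_3}(H_t)=-1$ unless $N+\rho-1\ge F_3$. This is the stated bound on $\rho$, and it forces $\rho\ge2$.

Suppose the bound holds. By (7), $C(t)$ is the product of $C(s)$ and spare rays of weights $N+1,\dots,N+\rho-1$. These weights include all the numerator exponents $F_r$ in (8), which are distinct.

Apply $\Phi_n,\dots,\Phi_1$ as in the proof of Lemma 5.1. For odd $r$ with $3\le r<n$, the first factor of $C_r$ arrives with weight $F_{r+1}$. Exchange it with the spare ray of weight $F_r$. This exchange is a unimodular linear map, and it restores the weight $w_r$ on $C_r$. The process ends with an orthant carrying a linear weight. So $C(t)$ dissects to an orthant, and $t$ is polynomic. ∎

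**Proof of the Corollary.** A dissection gives a product formula directly. So does a degeneration, since passing to an initial algebra preserves the Hilbert series. A strictly increasing sequence has $\rho\le1$, so by Theorem 4 a product formula forces a $(k,\ell)$-sequence. Theorems 1 and 3 give the remaining implications. ∎
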